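# A short proof of Linden's theorems on the functors $\mathcal F_P^G$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linden extended the Orlik–Strauch functors to local fields of any characteristic. Over a $p$-adic field he identified the dual of $\mathcal F_P^G(M,V)$ with the uncompleted tensor product $D(G)\otimes_{D(\mathfrak g,P)}(M\otimes V')$. We give short proofs of both of his main theorems, without Fréchet–Stein algebras, coadmissible modules or flatness theorems. We also show that his functor is exact, as he expected.

## 1. Statements

Let $L$ be a non-archimedean local field and $K/L$ a finite extension. Let $G\supset P$ be the groups of $L$-points of a split connected reductive group and a parabolic subgroup. By the Iwasawa decomposition there is a compact open subgroup $G_0$ with $G=G_0P$. Put $P_0=G_0\cap P$.

All duals carry the strong topology, and a hat denotes Hausdorff completion. Write $D(X)=C^{\rm la}(X,K)'$, $D=D(G)$ and $D_0=D(G_0)$. The *hyperalgebra* $U\subset D_0$ is spanned by the functionals that take Taylor coefficients at $1$. It is stable under conjugation. Let $A=D(\dot{\mathfrak g},P)$ be the subalgebra of $D$ generated by $U$ and $D(P)$, and define $A_0$ likewise using $P_0$. These algebras carry the subspace topology.

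Unless called abstract, modules over these algebras are locally convex and separately continuous. They need not be Hausdorff. Let $\mathcal M_A^{\rm nF}$ be the category of $A$-modules on nuclear Fréchet spaces. For an $A$-module $N$ put
$$T(N)=D\otimes_{A,\iota}N,\qquad \dot{\mathcal F}_P^G(N)=\big(\widehat{T(N)}\big)'.$$
Here $T(N)$ is the algebraic tensor product with the inductive topology. Thus continuous linear maps out of $T(N)$ correspond to separately continuous $A$-balanced bilinear maps on $D\times N$.

**Theorem A** (Linden).

1. *If $N$ is pseudo-metrizable and nuclear, then $\dot{\mathcal F}_P^G(N)$ is canonically a locally analytic $G$-representation of compact type.*
2. *This gives a left exact contravariant functor $\mathcal M_A^{\rm nF}\to{\rm Rep}_K^{\rm la,ct}(G)$ between quasi-abelian categories.*

Now let $L$ be $p$-adic. Then $U=U(\mathfrak g_K)$, by Taylor's formula (3) below. Let $M\in\mathcal O^{\mathfrak p}_{\rm alg}$. We use only the following properties, which underlie the definition of the Orlik–Strauch functor [OS, §3]:

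- $M$ is finitely generated over $U$.
- $M$ is functorially a union of finite-dimensional algebraic $P$-representations that integrate the action of $\mathfrak p$.
- $h(um)=({\rm Ad}(h)u)(hm)$ for $h\in P$, $u\in U$, $m\in M$.

Give $M$ the quotient topology from a surjection $U^r\to M$. Every $U$-linear map from $M$ to a $U$-module is then continuous, so the choice of surjection does not matter.

Let $V$ be an admissible smooth $P$-representation. With its finest locally convex topology it is of compact type. Choose a finite-dimensional $P$-stable subspace $W\subset M$ that generates $M$. The Orlik–Strauch representation $\mathcal F_P^G(M,V)$ consists of the $f\in C^{\rm la}(G,{\rm Hom}(W,V))$ such that, for all $g\in G$:

- **(a)** $f(gh)=h^{-1}f(g)$ for all $h\in P$;
- **(b)** $\sum_j(u_jf)(g)(w_j)=0$ whenever $\sum_ju_jw_j=0$ in $M$, with $u_j\in U$, $w_j\in W$.

Here $(uf)(g)=(\delta_gu)(f)$. This space is of compact type, and $G$ acts on it by left translation. We call $V$ *strongly admissible* if it embeds $H$-equivariantly in $C^\infty(H,K)^k$ for some compact open subgroup $H\subset P$ and some $k$.

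**Theorem B** (Linden). *For $M\in\mathcal O^{\mathfrak p}_{\rm alg}$ and strongly admissible $V$, there is a canonical topological isomorphism of $D$-modules*
$$\mathcal F_P^G(M,V)'\cong D\otimes_{A,\iota}(M\otimes V').$$
*Moreover $\mathcal F_P^G$ factors through $\dot{\mathcal F}_P^G$: naturally in $M$ and $V$,*
$$\mathcal F_P^G(M,V)\cong\dot{\mathcal F}_P^G(\widehat M\,\widehat\otimes\,V').$$

The $A$-module structures in this statement are constructed in §5.

### Previous work

Orlik and Strauch described the dual for trivial $V$ [OS, Prop. 3.7]. Agrawal and Strauch proved that $D\otimes_A(M\otimes V')$ is coadmissible [AS, Thm. 4.2.3], and Linden deduced that it is complete for the tensor product topology [Li23]. Theorems A and B are the main results of [Li], which contains the only proofs of them that I know.

The proof of Theorem B there combines:

- a duality theorem for locally analytic induction [Li, Thm. 3.24];
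- the finiteness, coadmissibility and exactness results [AS, 4.1.5, 4.2.3, 6.4.1, 7.8.7];
- a comparison of two topologies [Li, Thm. 6.6];
- the Fréchet–Stein theory of [ST03].

### What is new

We use none of these results. Theorem A and the identification of the dual follow by viewing elements of $\dot{\mathcal F}_P^G(N)$ as bilinear forms. The real difficulty in Theorem B is that the *uncompleted* tensor product must be Hausdorff and complete. We settle this with two observations.

1. The space $D_0\otimes_UM$ is Fréchet. This follows from Taylor's formula, noetherianity of an integral enveloping algebra, and Hahn–Banach.
2. The space $T(M\otimes V')$ is a topological direct summand of $(D_0\otimes_UM)^k$. This follows from Maschke's theorem and one explicit formula.

The proof gives the factorization in Theorem B for every admissible $V$. The description by bilinear forms also confirms the expectation in [Li, Rem. 5.16]:

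**Theorem C.** *In every characteristic, $\dot{\mathcal F}_P^G$ is exact on $\mathcal M_A^{\rm nF}$.*

Theorem C is proved in §7 and is not needed for Theorems A and B.

## 2. Standard facts

Besides Hahn–Banach and the open mapping theorem for Fréchet spaces, we use the following foundational facts.

**(F1)** Pseudo-metrizability and nuclearity pass to subspaces, quotients, finite products, projective tensor products and completions. The projective tensor product $\otimes_\pi$ preserves topological embeddings and quotient maps [S, §§8, 17, 19, 20].

**(F2)** A separately continuous bilinear map $\beta$ on $X\times Y$, with $X$ Fréchet and $Y$ pseudo-metrizable, is jointly continuous. Hence $X\otimes_\iota Y=X\otimes_\pi Y$.

Indeed, let $\|\cdot\|_k$ be an increasing sequence of seminorms defining $Y$, and let $q$ be a continuous seminorm on the target. The closed subgroups $\{x: q(\beta(x,y))\le k\|y\|_k\text{ for all }y\}$ cover $X$. By Baire's theorem one of them is open.

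**(F3)** Nuclear Fréchet spaces and spaces of compact type are reflexive, and duality exchanges the two classes. Closed subspaces and finite products of spaces of compact type are of compact type [ST02, §1]. Continuous linear surjections between such spaces are open [Em, Thm. 1.1.17]. Hence a linear bijection between them with closed graph is a topological isomorphism.

**(F4)** For compact manifolds $X,Y$, the space $C^{\rm la}(X,K)$ is of compact type and $D(X\times Y)=D(X)\widehat\otimes D(Y)$. For a partition of any manifold into open sets, $D(\bigsqcup X_i)=\bigoplus D(X_i)$. Dirac distributions span a dense subspace, and convolution is separately continuous [ST02, §2], [ST05, Appendix].

**(F5)** For $E$ nuclear Fréchet, the formula $\phi_f(\delta_x,e)=\langle f(x),e\rangle$ identifies $C^{\rm la}(X,E')$ with the separately continuous bilinear forms on $D(X)\times E$. This is [ST02, Thm. 2.2] combined with (F2).

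**(F6)** For a locally analytic group $H$, duality is an anti-equivalence between locally analytic $H$-representations of compact type and nuclear Fréchet $D(H)$-modules. Dirac distributions act by the contragredient action [ST02, Cor. 3.3].

The sources state (F4)–(F6) for $p$-adic fields. As Gräf observed, their proofs do not depend on the characteristic; see [Li23, §1] for an exposition. They are taken as background in [Li] as well.

The phrase "by density" will mean that an identity between continuous linear maps into a Hausdorff space is checked on Dirac distributions. For a locally analytic function $c$ and a distribution $\lambda$, put $(c\cdot\lambda)(f)=\lambda(cf)$. This is continuous in $\lambda$, and $c\cdot\delta_h=c(h)\delta_h$.

## 3. Proof of Theorem A

Let $\Sigma\ni1$ be a set of representatives for $P_0\backslash P$. Then
$$D=\bigoplus_{s\in\Sigma}D_0\delta_s,\qquad A=\bigoplus_{s\in\Sigma}A_0\delta_s.\tag{1}$$
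The first equality is (F4). For the second, the sum contains $1$ and is stable under right multiplication by $U$ and by $D(P)=\bigoplus D(P_0)\delta_s$. Both sums are topological, since direct sums of open lattices form a basis of neighbourhoods of $0$ in $D$.

**Lemma 1.** *For any $A$-module $N$, the map $D_0\otimes_{A_0,\iota}N\to T(N)$ is a topological isomorphism.*

*Proof.* By (1), the rule $(\delta\delta_s,n)\mapsto\delta\otimes\delta_sn$, for $\delta\in D_0$, defines a separately continuous bilinear map on $D\times N$. For $a\in A$ write $\delta_sa=\sum_ta_t\delta_t$ with $a_t\in A_0$. Then $(\delta\delta_sa,n)$ maps to $\sum_t\delta a_t\otimes\delta_tn=\delta\otimes\delta_san$. So the map is balanced, and it induces the inverse. ∎

The algebraic version of this lemma is in [SS, §4].

**Lemma 2.** *Let $(B,B_0)$ be $(D,D_0)$ or $(A,A_0)$. Let $Y$ be a locally convex space and an abstract $B$-module. Suppose that $B_0\times Y\to Y$ is jointly continuous and each $\delta_s$ acts continuously. Then $Y$ and $\widehat Y$ are $B$-modules.*

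*Proof.* Each element of $B$ acts continuously, so its action extends to $\widehat Y$. The action of $B_0$ stays jointly continuous. For $y$ in either space, $b\mapsto by$ is continuous on each summand in (1), hence on $B$. ∎

**Part 1.** By Lemma 1 and (F2), $T(N)$ is a quotient of $D_0\otimes_\pi N$. So it is pseudo-metrizable and nuclear. By its universal property, left multiplication makes it a $D$-module. By (F2) and Lemma 2, its completion is a nuclear Fréchet $D$-module. Now apply (F6).

Call a separately continuous balanced bilinear form simply a *balanced form*. By construction and Lemma 1,
$$\dot{\mathcal F}_P^G(N)=\{A\text{-balanced forms on }D\times N\}=\{A_0\text{-balanced forms on }D_0\times N\}.\tag{2}$$
In the first description, $(g\phi)(\delta,n)=\phi(\delta_{g^{-1}}\delta,n)$.

**Part 2.** In $\mathcal M_A^{\rm nF}$ and $\mathcal M_D^{\rm nF}$, kernels are ordinary kernels and cokernels are quotients by the closure of the image. By the open mapping theorem, the strict epimorphisms are the surjections and the strict monomorphisms are the injections with closed image. These classes are stable under pullback and pushout, respectively. So both categories are quasi-abelian, and by (F6) so is ${\rm Rep}_K^{\rm la,ct}(G)$.

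Functoriality is clear. Let $0\to N_1\to N_2\to N_3\to0$ be strictly exact. Balanced forms on $D\times N_3$ are the same as balanced forms on $D\times N_2$ that vanish on $D\times N_1$. Thus
$$\dot{\mathcal F}_P^G(N_3)\longrightarrow\ker\big(\dot{\mathcal F}_P^G(N_2)\to\dot{\mathcal F}_P^G(N_1)\big)$$
is a continuous bijection. By (F3) it is a topological isomorphism. ∎

## 4. The space $D_0\otimes_UM$

In §§4–6 the field $L$ is $p$-adic. Write $M=U^r/R$, and give
$$Q=D_0\otimes_UM=D_0^r/D_0R$$
the quotient topology.

**Proposition 3.** *The submodule $D_0R$ is closed, so $Q$ is a Fréchet space.*

This also follows from [ST03], where finitely generated submodules of $D_0^r$ are shown to be closed. We give a direct proof, modelled on the Ehrenpreis–Malgrange principle that a linear system of differential equations is solvable when its compatibility conditions hold. The lattices $U_n$ below are those used in [AW] and [SS].

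*Proof.* Choose a basis $x_1,\dots,x_d$ of $\mathfrak g$ with integral structure constants. For $n\ge0$ let $U_n$ be the $\mathcal O_K$-span of the monomials $p^{n|\alpha|}x^\alpha$. By Poincaré–Birkhoff–Witt (PBW), $U_n$ is a filtered ring whose graded ring is a polynomial ring over $\mathcal O_K$. So $U_n$ and $U=U_n[1/p]$ are left noetherian.

Taylor's formula reads
$$f\big(g\exp(t_1x_1)\cdots\exp(t_dx_d)\big)=\sum_\alpha(x^\alpha f)(g)\,\frac{t^\alpha}{\alpha!}.\tag{3}$$
We have $|p|^{|\alpha|}\le|\alpha!|\le1$. Therefore $f\mapsto[u\mapsto(uf)(g)]$ is a bijection from analytic germs at $g$ onto the linear forms on $U$ that are bounded on $U_n$ for large $n$.

Let $\rho_1,\dots,\rho_t\in U^r$ generate $R$. Put $C=C^{\rm la}(G_0,K)$ and
$$\partial:C^r\to C^t,\qquad(\partial f)_j=\sum_i\rho_{ji}f_i.$$
We claim that the image of $\partial$ is the closed subspace
$$Z=\Big\{y\in C^t:\ \sum_ju_jy_j=0\ \text{ whenever }\ \sum_ju_j\rho_j=0,\ u_j\in U\Big\}.$$

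The image clearly lies in $Z$. Conversely, take $y\in Z$ and $g\in G_0$. Then
$$\xi\Big(\sum_ju_j\rho_j\Big)=\sum_j(u_jy_j)(g)$$
is a well-defined linear form on $R$, bounded on $\sum_jU_n\rho_j$ for some $n$. The $U_n$-module $R\cap U_n^r$ is finitely generated, so it lies in $p^{-k}\sum_jU_n\rho_j$ for some $k$. Thus $\xi$ is bounded on $R\cap U_n^r$. By Hahn–Banach it extends to a linear form on $U^r$ that is bounded on $U_n^r$.

The $r$ components of this extension come from germs $f_1,\dots,f_r$ at $g$. For all $u\in U$ we have $(u(\partial f)_j)(g)=\xi(u\rho_j)=(uy_j)(g)$, so $\partial f=y$ near $g$. Now partition $G_0$ into finitely many compact open sets on each of which a solution exists. This gives a global solution and proves the claim.

By (F3), $\partial:C^r\to Z$ is open. A continuous functional that kills $\ker\partial$ therefore descends continuously to $Z$, and then extends to $C^t$. So the transpose of $\partial$ has the closed image $(\ker\partial)^\perp$. This transpose is $(\gamma_j)\mapsto\sum_j\gamma_j\rho_j$, and its image is $D_0R$. ∎

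## 5. The module $M\otimes V'$

This section constructs the module structures that appear in Theorem B.

Let $Z$ be a locally analytic $P$-representation of compact type, and let $W\subset M$ be finite-dimensional and $P$-stable. By (F6), $W\otimes Z'={\rm Hom}(W,Z)'$ is a Fréchet $D(P)$-module. On it $P$ acts diagonally and $\mathfrak p$ acts by the Leibniz rule. Taking the union over $W$ gives the *diagonal action* of $D(P)$ on $M\otimes Z'$. The same construction works for $P_0$. (The formula $\delta(m\otimes n)=\delta m\otimes\delta n$ in [Li, Lemma 5.4] should be read for Dirac distributions only.)

Let $N=M\otimes_\pi V'=M\otimes_\iota V'$. This space is pseudo-metrizable and nuclear. Let $U$ act on the first factor. Since $\mathfrak p$ kills $V'$, this agrees on $\mathfrak p$ with the diagonal action.

**Lemma 4.** *These actions make $N$ and $\widehat N$ into $A$-modules, functorially in $M$ and $V$. If $V$ is only an admissible smooth $P_0$-representation, they are $A_0$-modules.*

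*Proof.* For $u\in U$ write ${\rm Ad}(h)u=\sum_ic_i(h)u_i$, a finite sum with $c_i$ locally analytic on $P$. By density,
$$\lambda u=\sum_iu_i\,(c_i\cdot\lambda)\qquad(\lambda\in D(P)).\tag{4}$$
Let $\mathfrak n$ be the Lie algebra of an opposite unipotent radical. By (4) and PBW, $A_0=U(\mathfrak n)D(P_0)$. If $X\subset G_0$ is a compact open subgroup of that radical, multiplication $X\times P_0\to G_0$ is an open embedding. So (F4) and (F1) give a topological isomorphism
$$U(\mathfrak n)\otimes_\pi D(P_0)\cong A_0.\tag{5}$$

By (1) it follows that $A=U\otimes_{U(\mathfrak p)}D(P)$ algebraically, as in [SS, Lemma 4.1]. So $(u\lambda)n:=u(\lambda n)$ is well defined. By (4), associativity amounts to $\lambda(un)=\sum_iu_i((c_i\cdot\lambda)n)$. This holds by density, applied in a sufficiently large $W\otimes V'$.

For continuity, let $W$ generate $M$ and put $E=W\otimes V'$. Then $U\otimes_\pi E\to N$ is a quotient map. By (5) and (F2), $A_0\times E\to N$ is jointly continuous. Hence so is $(a,u,e)\mapsto(au)e=a(ue)$, and therefore so is $A_0\times N\to N$. Each $h\in P$ acts continuously, because $h(ue)=({\rm Ad}(h)u)(he)$. Now apply Lemma 2. The same proof works for $P_0$. ∎

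Taking $V=K$ or $M=K$ shows that $\widehat M$ and $V'$ lie in $\mathcal M_A^{\rm nF}$. Their tensor product in this category is $\widehat M\widehat\otimes V'$, with $P$ acting diagonally and $\mathfrak g$ by the Leibniz rule. By density these rules determine the action of $A$. Thus $\widehat N=\widehat M\widehat\otimes V'$ as $A$-modules.

## 6. Proof of Theorem B

Keep $N=M\otimes V'$ and $E=W\otimes V'$, where $W$ generates $M$.

### Step 1. For admissible $V$, $\ \mathcal F_P^G(M,V)\cong\dot{\mathcal F}_P^G(N)\cong\dot{\mathcal F}_P^G(\widehat N)$

By (F5), functions $f\in C^{\rm la}(G,{\rm Hom}(W,V))$ correspond to separately continuous forms $\phi_f$ on $D\times E$, through
$$\phi_f(\delta_g,w\otimes\ell)=\ell\big(f(g)(w)\big).\tag{6}$$
By density, conditions (a) and (b) become, for all $\delta\in D$:

- **(a′)** $\phi_f(\delta\delta_h,e)=\phi_f(\delta,he)$ for all $h\in P$, $e\in E$;
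- **(b′)** $\sum_j\phi_f(\delta u_j,w_j\otimes\ell)=0$ for all $\ell\in V'$, whenever $\sum_ju_jw_j=0$.

The restriction to $D\times E$ of a balanced form on $D\times N$ satisfies both conditions.

Conversely, suppose that they hold. By (b′), the formula
$$\phi(\delta,uw\otimes\ell)=\phi_f(\delta u,w\otimes\ell)$$
defines a form on $D\times N$, the unique $U$-balanced extension of $\phi_f$. It is continuous in each of $\delta\in D$, $m\in M$ and $\ell\in V'$, so it is separately continuous on $D\times N$. By (a′),
$$\phi(\delta\delta_h,ue)=\phi_f\big(\delta\,({\rm Ad}(h)u)\,\delta_h,\,e\big)=\phi_f\big(\delta\,{\rm Ad}(h)u,\,he\big)=\phi(\delta,h(ue)).$$
By density $\phi$ is $D(P)$-balanced, and hence $A$-balanced.

By (2) we obtain a bijection $\mathcal F_P^G(M,V)\to\dot{\mathcal F}_P^G(N)$. Formula (6) shows that it is $G$-equivariant, compatible with enlarging $W$, and natural in $M$ and $V$. Its graph is cut out by the equations (6), so it is closed. By (F3), the bijection is a topological isomorphism.

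Finally, a balanced form on $D_0\times N$ is jointly continuous by (F2). So it extends uniquely to a balanced form on $D_0\times\widehat N$. Thus the continuous map $\dot{\mathcal F}_P^G(\widehat N)\to\dot{\mathcal F}_P^G(N)$ is bijective, and by (F3) it is a topological isomorphism. This proves the factorization.

### Step 2. For strongly admissible $V$, the space $T(N)$ is Fréchet

By Lemma 1, $T(N)$ is isomorphic to
$$T_0(V):=D_0\otimes_{A_0,\iota}(M\otimes V').$$
This is an additive functor from admissible smooth $P_0$-representations to locally convex spaces.

Put $C^\infty=C^\infty(P_0,K)$. In the definition of strong admissibility we may shrink $H$, at the cost of increasing $k$, so assume $H\subset P_0$. Then $V\subset{\rm Ind}_H^{P_0}V\subset(C^\infty)^k$. By Maschke's theorem, smooth $P_0$-representations are semisimple, so $V$ is a direct summand of $(C^\infty)^k$. Hence $T_0(V)$ is a topological direct summand of $T_0(C^\infty)^k$. By Proposition 3 it suffices to prove that
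$$T_0(C^\infty)\cong Q.\tag{7}$$
This is a form of the classical tensor identity for induced modules, and we prove it directly.

The functions in $C^{\rm la}(P_0,K)$ killed by $\mathfrak pD(P_0)$ are those with zero derivative. They form the closed subspace $C^\infty$, whose subspace topology is the finest locally convex one by (F3). By Hahn–Banach and the open mapping theorem,
$$(C^\infty)'=D(P_0)\big/\,\overline{\mathfrak pD(P_0)}.$$
Write $\bar\lambda$ for the class of $\lambda$. There is a continuous map
$$\alpha:Q\to T_0(C^\infty),\qquad\delta\otimes m\mapsto\delta\otimes(m\otimes\bar\delta_1).$$

To invert it, write $h^{-1}m=\sum_ic_i(h)m_i$, a finite sum with $c_i$ locally analytic on $P_0$, and set
$$b(m\otimes\lambda)=\sum_i(c_i\cdot\lambda)\otimes m_i\in Q\qquad(\lambda\in D(P_0)).$$
This is continuous in $\lambda$, and $b(m\otimes\delta_h)=\delta_h\otimes h^{-1}m$. Since $Q$ is Hausdorff, density shows that $b$ is a well-defined linear map $M\otimes D(P_0)\to Q$ satisfying
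$$b(um\otimes\lambda)=u\,b(m\otimes\lambda),\qquad b(hm\otimes\delta_h\lambda)=\delta_h\,b(m\otimes\lambda)\tag{8}$$
for $u\in U$ and $h\in P_0$.

By the second identity and density, $b$ is $D(P_0)$-linear for the diagonal action. In particular, for $x\in\mathfrak p$,
$$b(xm\otimes\lambda)+b(m\otimes x\lambda)=x\,b(m\otimes\lambda).$$
Comparing with the first identity in (8) gives $b(m\otimes x\lambda)=0$. So $b$ descends to an $A_0$-linear map $M\otimes(C^\infty)'\to Q$. It is continuous in $\bar\lambda$, and it is continuous in $m$ because it is $U$-linear. It therefore induces a continuous map
$$\beta:T_0(C^\infty)\to Q,\qquad\delta\otimes n\mapsto\delta\,b(n).$$

Clearly $\beta\alpha={\rm id}$. The equality $\alpha\beta={\rm id}$ follows from
$$\sum_i(c_i\cdot\lambda)(m_i\otimes\bar\delta_1)=m\otimes\bar\lambda.$$
For $\lambda=\delta_h$ this says $h(h^{-1}m\otimes\bar\delta_1)=m\otimes\bar\delta_h$, which is true. The general case follows by density in a sufficiently large $W\otimes(C^\infty)'$. This proves (7).

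### Conclusion

By Step 1, reflexivity and Step 2,
$$\mathcal F_P^G(M,V)'\cong\dot{\mathcal F}_P^G(N)'\cong\widehat{T(N)}=T(N).$$
These isomorphisms are canonical and topological, and they are $D$-linear by (F6). ∎

## 7. Complement: proof of Theorem C

Let $L$ have any characteristic, and let $N_1\subset N_2$ be a closed submodule in $\mathcal M_A^{\rm nF}$. By Theorem A, (2) and (F3), it suffices to extend a given balanced form $\phi$ on $D_0\times N_1$ to a balanced form on $D_0\times N_2$. We do this locally on $G_0/P_0$, using the following observation.

$(*)$ *Let $Y$ be pseudo-metrizable and nuclear, and let $\theta$ be a jointly continuous bilinear form on $D_0\times Y$ that vanishes on $\delta_gU\times Y$. Then $\theta(\delta_x,\cdot)=0$ for all $x$ near $g$.*

Indeed, by (F5) the function $x\mapsto\theta(\delta_x,\cdot)\in(\widehat Y)'$ is locally analytic, and all its Taylor coefficients at $g$ vanish.

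Fix $g\in G_0$, and extend $\phi(\delta_g,\cdot)$ to $\xi\in N_2'$. The form $(\delta_ga,n)\mapsto\xi(an)$ on $\delta_gA_0\times N_2$ is jointly continuous by (F2). By (F1) and Hahn–Banach it extends to a jointly continuous form $\psi$ on $D_0\times N_2$. Consider the following conditions on $\delta\in D_0$:
$$\begin{aligned}\psi(\delta a,n)&=\psi(\delta,an)&&\text{for all }a\in A_0,\ n\in N_2,\\ \psi(\delta,n)&=\phi(\delta,n)&&\text{for all }n\in N_1.\end{aligned}\tag{9}$$
By construction they hold for $\delta\in\delta_gU$. Apply $(*)$ to the two differences, with $Y=A_0\otimes_\pi N_2$ and $Y=N_1$. It shows that (9) holds for $\delta=\delta_x$ with $x$ near $g$. If (9) holds for $\delta_x$, then it also holds for $\delta_{xh}$ with $h\in P_0$, because $\delta_h\in A_0$.

The space $G_0/P_0$ is profinite. So there are a finite partition of $G_0$ into compact open right $P_0$-stable sets $\Omega_i$ and forms $\psi_i$ satisfying (9) for all $\delta_x$ with $x\in\Omega_i$. By density, $\psi_i$ satisfies (9) on all of $D(\Omega_i)$. Moreover $D_0=\bigoplus_iD(\Omega_i)$ as right $A_0$-modules. Hence the form that equals $\psi_i$ on $D(\Omega_i)\times N_2$ is balanced and extends $\phi$. ∎
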